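\documentclass[a4paper]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bv}[1]{\bm{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hD}{\hat D}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Gravitational waveforms from generically spinning binaries:\\
the 2.5PN amplitude and the equatorial asymmetry of all multipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analytical waveforms for precessing black-hole binaries rely on post-Newtonian
(PN) amplitudes whose dependence on the spin components in the orbital plane
is known to 2PN order. We derive the spin-orbit source moments at
next-to-leading order for every multipole. From them we obtain in closed form
the equatorially antisymmetric part of every mode $(\ell,m)$ to relative 1PN
order, for any mass ratio. Adding the required tail and spin-squared terms
completes the oscillatory waveform of quasi-circular precessing black holes at
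2.5PN order. For $\ell=m\geq3$ the new terms dominate the asymmetry due to the
heavier body in the limit of very unequal masses. The results are analytical
and concern the inspiral; no comparison with numerical simulations is made.
\end{abstract}

\maketitle

\section{Introduction}

Coalescing black holes are now observed routinely by ground-based
interferometers, and their spins are measured by comparing the data with model
waveforms. Such models join a post-Newtonian (PN) inspiral~\cite{LR} to a
merger and a ring-down that are tuned to numerical relativity.

An early model for generic spins is PhenSpin, by Sturani {\it et
al.}~\cite{PhenSpin}. It reached overlaps of 0.95--0.99 with equal-mass test
waveforms for the $\ell=m=2$ mode. Its inspiral amplitude stops at 1PN order and
has no explicit spin terms. Present models are much more accurate, and include
numerical surrogates~\cite{Sur}, phenomenological waveforms~\cite{XPNR} and
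effective-one-body waveforms~\cite{Estelles,Gamboa}.

The analytical models start by rotating the waveform of a non-precessing
binary. This misses the difference between the emission above and below the
orbital plane, which is responsible for the largest recoils. The asymmetry is
added for the $(2,2)$ mode in \cite{XPNR}. In \cite{Estelles}, where its
inclusion lowers the median mismatch by up to 50\%, the PN input is at
next-to-leading order (NLO) for the $(2,2)$ mode and at leading order for
$(3,3)$ and $(4,4)$. Subdominant asymmetries are also studied in \cite{Mielke}.

For aligned spins the modes are known to 3.5PN order~\cite{HMK}. For generic
spins the waveform was computed to 1.5PN order in \cite{Arun} and to 2PN order
in \cite{BFH}, with the modes given in \cite{Boyle}. To our knowledge this is
still the highest order available. More is known about the source moments.
Those needed at 2.5PN order, and the current-quadrupole tail, were obtained by
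Porto, Ross and Rothstein~\cite{PRR}. The spin-orbit moments with $\ell=2,3$
are known to NLO or beyond~\cite{BMB}, and those with arbitrary $\ell$ at
leading order~\cite{Marsat}.

In this paper we compute the NLO spin-orbit moments for all $\ell$ at once, and
carry out their time derivatives on a precessing orbit in closed form. This
gives every antisymmetric mode to relative 1PN order, which was available only
for $(2,\pm2)$ and $(2,0)$. It also leads to the 2.5PN precessing waveform.

The derivation is given in sec.~\ref{se:method}. The modes and their checks are
in sec.~\ref{se:result}, and sec.~\ref{se:concl} discusses the scope of the
results.

\section{The method}
\label{se:method}

We set $G=c=m_1+m_2=1$ and define
\begin{gather*}
X=m_2,\quad Y=m_1,\quad \nu=XY,\quad \delta=Y-X,\quad E_j=X^j-(-Y)^j,\\
\bv a_A=\bv S_A/m_A,\quad \bv a=\bv a_1+\bv a_2,\quad
\bv\Delta=\bv a_1-\bv a_2 .
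\end{gather*}
The spins have constant magnitude and obey the covariant supplementary
condition. The separation is $\bv r=\bv y_1-\bv y_2=r\bv n$, the relative
velocity is $\bv v$, the unit vector $\bv l$ is along $\bv r\times\bv v$, and
$\bv\lambda=\bv l\times\bv n$. Subscripts denote projections, and
$b_\pm=b_n\pm ib_\lambda$ for any vector $\bv b$. The triad and the spins are
instantaneous. The orbit-averaged frequency is $\omega$, and $v=\omega^{1/3}$.
We write $D=d/dt$, $\hD=D/\omega$ and $D\bv l=-\varpi\bv\lambda$.

The dynamics of quasi-circular black holes is taken from
\cite{BMFB,BFH,Racine}:
\begin{align}
R&\equiv rv^2=1-(1-\nu/3)v^2-\tfrac16(5a_l-\delta\Delta_l)v^3+O(v^4),\nn\\
\varpi&=v^6\,\Pi\,a_{1n}+(1\leftrightarrow2),\qquad
\Pi=4-X-3a_lv-\tfrac12X(19-15X+2X^2)v^2+O(v^3),\label{eq:dyn}\\
D\bv a_1&=\left[\eta\omega\,\bv l+\frac X{r^3}(3a_n\bv n-\bv a)\right]
\times\bv a_1,\qquad \eta=\tfrac12X(4-X)v^2+O(v^4).\nn
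\end{align}

We expand $h_+-ih_\times$ in spin-weighted harmonics in the frame
$(\bv n,\bv\lambda,\bv l)$, with the conventions of \cite{Kidder}. At distance
$d$ the modes are
\begin{equation}
h_{\ell m}=-8\sqrt{\pi/5}\;\frac{\nu v^2}{d}\,H_{\ell m}.
\end{equation}
Inertial modes follow by a Wigner rotation. By reflection in the orbital
plane, the antisymmetric part
$H^A_{\ell m}=\frac12[H_{\ell m}-(-1)^\ell H^*_{\ell,-m}]$ is the part that is
odd in the in-plane spins.

A symmetric trace-free tensor is determined by its contractions with complex
null vectors $\bv\zeta$. We therefore work with the scalars $I=I_L\zeta^L$ and
$J=J_L\zeta^L$ for the source moments, and likewise $\cal U$ and $\cal V$ for
the radiative moments. The vector $\bv\zeta$ is fixed in inertial space, and at
the time of interest we use Whittaker's parametrization
\[
(\zeta_n,\zeta_\lambda,\zeta_l)\equiv(p,q,s)=(\cos u,\sin u,i).
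\]
The solid harmonic of indices $(\ell,m)$ takes on this vector the value
\[
i^{\ell+m}(2\ell-1)!!\left[\frac{2\ell+1}{4\pi(\ell+m)!(\ell-m)!}\right]^{1/2}
e^{imu}.
\]
Let $[\,\cdot\,]_m$ be the coefficient of $e^{imu}$. The relation between modes
and radiative moments~\cite{Kidder} then becomes
\begin{equation}
\label{eq:modes}
H_{\ell m}=-\frac{N_{\ell m}}{\nu v^2\,i^{\ell+m}}
\left[{\cal U}+\frac{2i\ell}{\ell+1}{\cal V}\right]_m,\qquad
N_{\ell m}=\frac{2^{\ell-1}}{(2\ell)!}
\sqrt{\frac{5(\ell+1)(\ell+2)(\ell+m)!(\ell-m)!}{\ell(\ell-1)(2\ell+1)}}.
\end{equation}

To relative 1PN order we may use ${\cal U}=D^\ell I$ and ${\cal V}=D^\ell J$.
To see this, count the spin as $O(c^0)$. It then enters $J$ at order $c^0$, and
$I$ and the orbit at order $c^{-2}$. Non-linear corrections start at
$c^{-3}$~\cite{LR}, and by dimensions and parity those to $\cal U$ involve only
mass moments at that order. Their spin terms are thus 1.5PN beyond the leading
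ones in both $\cal U$ and $\cal V$. As in the oscillatory modes of \cite{HMK},
we leave aside the slowly varying memory and the accumulated recoil.

We start from the source moments of \cite{LR}, rearranged by means of the
conservation of the pseudo-tensor $\tau^{\mu\nu}$ into the form of Ross
\cite{Ross}. Let $w=\bv\zeta\cdot\bv x$, $f=w^\ell$,
$\bv g=w^{\ell-1}\bv\zeta\times\bv x$ and $\rho=|\bv x|$. The terms we need are
\begin{align}
I={}&\int f(\tau^{00}+\tau^{kk})-\frac{4D}{\ell+1}\int fx_i\tau^{0i}
+D^2\!\int f\left[\rho^2(\kappa\tau^{00}+\kappa'\tau^{kk})
+\frac{2x_ix_j\tau^{ij}}{(\ell+1)(\ell+2)}\right]
-2\beta D^3\!\int\rho^2fx_i\tau^{0i},\label{eq:I}\\
J={}&\int g_i\tau^{0i}+\frac{(\ell+1)\beta}2D^2\!\int\rho^2g_i\tau^{0i}
-\frac D{\ell+2}\int g_ix_j\tau^{ij},\label{eq:J}
\end{align}
where
\[
\kappa=\frac{\ell+9}{2(\ell+1)(2\ell+3)},\qquad
\beta=\frac{\ell+4}{(\ell+1)(\ell+2)(2\ell+3)},\qquad
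\kappa'=(\ell+3)\beta-\kappa .
\]
The spatial integrals are finite parts, and self-fields are discarded. With
$r_A=|\bv x-\bv y_A|$, each non-compact integrand below is a polynomial times a
derivative of $1/r_1$ times a derivative of $1/r_2$. Its term of degree $-3$ at
infinity is odd in $\bv x$. Hence no pole arises, and we may integrate by parts
freely.

For the terms linear in spin it suffices to give body 1 a spin $\bv S$ and then
add the result with the bodies exchanged. In terms of the standard potentials
$V$, $V_i$, $\hat W_{ij}$ and of $\sigma=T^{00}+T^{kk}$, $\sigma_i=T^{0i}$,
$\sigma_{ij}=T^{ij}$, eqs.~(2.12)--(2.15) of \cite{BMB} give
\begin{align}
\tau^{00}+\tau^{kk}&=\sigma+4V\sigma_{kk}-\frac1\pi\left(\hat W_{ij}
\partial_{ij}V+2V_i\partial_t\partial_iV-2\partial_iV_j\partial_jV_i\right)
+\ldots,\label{eq:t00}\\
\tau^{0i}&=(1+4V)\sigma_i+\frac1\pi[\nabla V\times(\nabla\times\bv V)]_i+\ldots
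\label{eq:t0i}
\end{align}
The dots stand for a Laplacian, which drops out against the harmonic function
$f$, and for terms without spin dependence at our order.

The spin part of $T^{\mu\nu}$ is
$-\nabla_\alpha(S^{\alpha(\mu}v_1^{\nu)}\delta_1/\sqrt{-g})$, where
$\delta_1=\delta^3(\bv x-\bv y_1)$. With $\bv e_A=\bv v_A\times\bv S$ and
$\tilde{\bv S}=(1+v_1^2/2)\bv S-\frac12(\bv v_1\cdot\bv S)\bv v_1$, the spin
tensor is
\[
S^{jk}=(1-2V)\epsilon_{jki}\tilde S_i,\qquad
S^{j0}=[(1+2V+v_1^2/2)\bv e_1-4\bv V\times\bv S]_j .
\]
Body 2 generates $V=m_2/r_2$ and $\bv V=V\bv v_2$. The spin generates
\[
V^S=-2\bv e_1\cdot\nabla\frac1{r_1},\qquad
\bv V^S=\frac12\nabla\frac1{r_1}\times\bv S,\qquad
\hat W^S_{ij}=2v_{1(i}V^S_{j)}-2\delta_{ij}\bv v_1\cdot\bv V^S .
\]
Only one field integral is needed~\cite{BDI}. For a harmonic polynomial $h$,
\begin{equation}
\label{eq:master}
\int\frac h{r_1r_2}=-2\pi r\av h,
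\end{equation}
where $\av h$ is the average of $h$ over the segment joining the bodies.

Consider first $\int A_i\tau^{0i}$ for a polynomial vector $\bv A$ whose curl
$\bv b$ is harmonic. This covers both $\bv A=\bv g$ and $\bv A=f\bv x$. The
matter term of (\ref{eq:t0i}) gives the first three terms of (\ref{eq:A})
below, plus $\frac32\bv S\cdot(\nabla V\times\bv A)$. In the field term we use
\[
\bv A\times\nabla V=V\bv b-\nabla\times(V\bv A),\qquad
\nabla\times\bv V^S=\tfrac12\nabla(\bv S\cdot\nabla)r_1^{-1}+2\pi\bv S\delta_1 .
\]
The result is $-2\bv S\cdot(\nabla V\times\bv A)+\frac1{2\pi}\int V\,\bv
b\cdot\nabla(\bv S\cdot\nabla)r_1^{-1}$. We move the derivatives onto
$\bv y_{1,2}$ and apply (\ref{eq:master}), noting that $\nabla\cdot\bv b=0$:
\begin{equation}
\label{eq:A}
\int A_i\tau^{0i}=\tfrac12\tilde{\bv S}\cdot\bv b
+\tfrac12(\bv e_1\cdot\nabla)(\bv v_1\cdot\bv A)+\tfrac12D(\bv e_1\cdot\bv A)
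+\frac{m_2}{2r^2}\bv S\cdot(\bv n\times\bv A)
-m_2\,\bv S\cdot\nabla_1\av{\bv n\cdot\bv b}.
\end{equation}
Local terms are evaluated at $\bv y_1$, and
$\nabla_A=\partial/\partial\bv y_A$.

The integral of (\ref{eq:t00}) against $f$ has four parts, with
$f_A=f(\bv y_A)$.
\begin{itemize}
\item Body 1 gives $(2+v_1^2)\,\bv e_1\cdot\nabla f+f\,\nabla
V\cdot(4\bv e_2-2\bv e_1)-4V\bv e_2\cdot\nabla f$.
\item Body 2 gives $-m_2f_2(V^S+4\bv v_2\cdot\bv V^S+2\hat W^S_{kk})
=2m_2f_2\,\bv n\cdot(\bv e_2-\bv e_1)/r^2$.
\item The $\delta_{ij}$ term of $\hat W^S_{ij}$ gives
$4m_2f_2\,\bv n\cdot\bv e_1/r^2$.
\item The remainder is $-\frac1\pi\int f\,[2\bv V^S\cdot\nabla(\bv
v\cdot\nabla)V-4(\bv v_2\cdot\nabla)\bv V^S\cdot\nabla V]$.
\end{itemize}
The last part follows from (\ref{eq:master}) and from
$\nabla_2\times\nabla_1(r\av f)=\av{\nabla f}\times\bv n$. The sum is
\begin{align}
\int f(\tau^{00}+\tau^{kk})={}&(2+v_1^2)\,\bv e_1\cdot\nabla f
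-\frac{4m_2}r\bv e_2\cdot\nabla f
+\frac{2m_2}{r^2}\,\bv n\cdot[f_1(\bv e_1-2\bv e_2)+f_2(\bv e_1+\bv e_2)]\nn\\
&+m_2(4\bv v_2\cdot\nabla_1-2\bv v\cdot\nabla_2)\,
\bv S\cdot(\av{\nabla f}\times\bv n).\label{eq:B}
\end{align}
The other integrals in (\ref{eq:I}) and (\ref{eq:J}) are needed only at leading
order. For any polynomials $h$, $A_i$ and symmetric $k_{ij}$ they are
\begin{equation}
\label{eq:C}
\int h\tau^{00}=\int h\tau^{kk}=\bv e_1\cdot\nabla h,\quad
\int A_i\tau^{0i}=\tfrac12\bv S\cdot\nabla\times\bv A,\quad
\int k_{ij}\tau^{ij}=\bv S\cdot\nabla\times(k\cdot\bv v_1).
\end{equation}
Equations (\ref{eq:A})--(\ref{eq:C}) determine the NLO spin-orbit moments for
every $\ell$, every orbit and every spin direction.

We now take a circular orbit and an in-plane spin. In the explicit spin terms
$\bv y_A=\xi_Ar\bv n$, with $\xi_1=X$ and $\xi_2=-Y$. The averages follow from
$\ell\av{w^{\ell-1}}=(f_1-f_2)/(\bv\zeta\cdot\bv r)$, and products of two triple
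products are reduced by Gram determinants. The current moment is
\begin{align}
J^S={}&(rX)^{\ell-1}\left\{\frac{\ell+1}2p^{\ell-1}S_\zeta
+v^2\left[\frac{(\ell+1)E_\ell}{\ell X^{\ell-2}}p^\ell S_n
-(\ell+1)Xp^{\ell-1}S_\zeta+X^2K\right]\right\},\label{eq:JS}\\
K={}&\frac{3\ell+1}4p^\ell S_n+\frac{\ell-1}2p^{\ell-2}q^2S_n
+\frac12p^{\ell-1}qS_\lambda+\frac12\hD(p^{\ell-1}qS_n)
+\frac{(\ell+1)\beta}4\hD^2[(\ell+3)p^{\ell-1}S_\zeta-2p^\ell S_n]\nn\\
&-\frac\hD{2(\ell+2)}[(\ell-2)p^{\ell-1}qS_n-\ell p^\ell S_\lambda
-(\ell-1)p^{\ell-2}qS_\zeta].\nn
\end{align}
With $\Gamma=4\ell YX^{\ell-1}-2\delta E_\ell$, the mass moment is
\begin{align}
-\frac{I^S}{r^\ell\omega s}={}&2\ell X^\ell\left[p^{\ell-1}S_n
+\frac{\hD(p^{\ell-1}S_\lambda)}{\ell+1}\right]
+v^2\ell X^{\ell+2}\left[(1+(\ell+3)\beta\hD^2)(p^{\ell-1}S_n)
+\beta\hD^3(p^{\ell-1}S_\lambda)\right]\nn\\
&+v^2\left[X\Gamma p^{\ell-1}S_n+X(\Gamma-2\ell(-Y)^{\ell-1})p^{\ell-2}qS_\lambda
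+\frac{4\nu E_\ell}{\ell+1}\hD(p^{\ell-1}S_\lambda)\right].\label{eq:IS}
\end{align}

The spin also acts through the non-spinning moments, which on a circular orbit
are
\[
I^N=\sum_Am_A\left[\left(1+\tfrac32v_A^2-\frac{1-m_A}r\right)f_A
+\kappa D^2(y_A^2f_A)\right],\qquad
J^N=\sum_Am_A\,\bv g(\bv y_A)\cdot\bv v_A .
\]
By reflection symmetry, an in-plane spin has only two effects on the orbit at
linear order. It makes $\varpi$ non-zero, and it displaces both bodies to
$\bv y_A=\xi_Ar\bv n+z\bv l$. Using $\sum_Am_A\xi_A^j=\nu E_{j-1}$ we find
\begin{align}
I^N={}&\nu r^\ell(B_0+\kappa v^2E_{\ell+1}\hD^2)p^\ell
+\nu\ell r^{\ell-1}s\left\{E_{\ell-2}+v^2[(\tfrac32+\kappa\hD^2)E_\ell
-X^{\ell-1}-(-Y)^{\ell-1}]\right\}(zp^{\ell-1}),\label{eq:IN}\\
J^N={}&\nu r^{\ell+1}\omega E_\ell\,sp^{\ell-1}
-\nu r^\ell\omega E_{\ell-1}\left[(\ell-1)p^{\ell-2}z+p^\ell z
+p^{\ell-1}q\hD z\right],\label{eq:JN}
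\end{align}
where $B_0=E_{\ell-1}+v^2[\frac32E_{\ell+1}-X^\ell-(-Y)^\ell]$. The mass dipole
must vanish. For $\ell=1$, eqs.~(\ref{eq:IS}) and (\ref{eq:IN}) give
$z(1-\nu v^2)-\frac12\nu\delta r^3\omega\varpi=r\omega X(1+4Xv^2)S_n$, so that
\begin{equation}
\label{eq:z}
z=r\omega XS_n\,[1+(2+X/2)v^2].
\end{equation}

It remains to take the time derivatives and the Fourier coefficients. We have
$\hD p=q$, $\hD q=-p+\varpi s/\omega$, $\hD s=-\varpi q/\omega$ and, at linear
order, $\hD S_\pm=\mp i(1-\eta)S_\pm$. On a term proportional to
$S_-e^{imu}$ we may therefore set
\[
\hD\to-i(k+\eta),\qquad k\equiv m-1 .
\]
The terms in $S_+$ follow by complex conjugation, since $J$ and $I/s$ are real.

Let $\varepsilon=0$ for even $\ell+m$ and $\varepsilon=1$ for odd $\ell+m$, and
define
\[
C_{\ell m}=[p^{\ell-\varepsilon}]_m=2^{\varepsilon-\ell}
\binom{\ell-\varepsilon}{(\ell-\varepsilon-m)/2}.
\]
The antisymmetric modes come from $J$ if $\varepsilon=0$ and from $I$ if
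$\varepsilon=1$. For $\varepsilon=0$ the coefficients of $S_-e^{imu}$, in units
of $C_{\ell m}/2\ell$, are
\[
p^{\ell-1}S_\zeta\to\ell+m,\quad p^\ell S_n\to\ell,\quad
p^{\ell-1}qS_n\to-im,\quad(\ell-1)p^{\ell-2}q^2S_n\to\ell-m^2 .
\]
For $\varepsilon=1$, in units of $C_{\ell m}/2$, they are $p^{\ell-1}S_n\to1$
and $p^{\ell-2}qS_n\to-im/(\ell-1)$. Replacing $S_n$ by $S_\lambda$ multiplies
any of these by $i$. In particular $K\to(\ell+1)\alpha$, with
\begin{equation}
\alpha=\frac{3\ell}4-\frac{km}{\ell+1}
+\frac{k(\ell-m)(\ell+m+1)}{2(\ell+1)(\ell+2)}
-\frac{\beta k^2}4[\ell(\ell+1)+(\ell+3)m].
\end{equation}

On the spin-independent terms, $D$ acts as $-\omega\partial_u+\varpi{\cal R}$
with ${\cal R}=s\partial_q-q\partial_s$. For polynomials of degree $\ell$ on the
null cone, ${\cal R}=i(\ell\sin u+\cos u\,\partial_u)$, so
\[
{\cal R}e^{iju}=\tfrac12[(\ell-j)e^{i(j+1)u}-(\ell+j)e^{i(j-1)u}].
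\]
To first order in $\varpi$, the operator $\cal R$ is inserted once among the
$N$ factors of $D^N$. The sum over its positions is geometric. The coefficient
of $a_{1-}e^{imu}$ in $D^N\sum_jP_je^{iju}$ is therefore
\begin{equation}
\label{eq:dd}
\tfrac14v^6\Pi(-i\omega)^{N-1}\left\{(\ell-m+1)P_{m-1}[k+\eta,k]_N
-(\ell+m+1)P_{m+1}[k+\eta,k+2]_N\right\},
\end{equation}
where $[a,b]_N=(a^N-b^N)/(a-b)$. For $P=sp^{\ell-1}$ we have
$P_{m\mp1}=iC_{\ell m}(\ell\pm m)/\ell$. For $P=p^\ell$ both weights in the
braces equal $\ell C_{\ell m}$, and the braces reduce to
$-2\ell C_{\ell m}\Theta_N$, with
\[
\Theta_N=\tfrac12\left([k+\eta,k+2]_N-[k+\eta,k]_N\right).
\]

The terms quadratic in spin are needed only at their leading order. There a
black hole has density $m_A[1-\frac12(\bv a_A\cdot\nabla)^2]\delta_A$, and the
relative acceleration acquires the term~\cite{BFH,SSV}
\begin{equation}
\label{eq:fss}
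-\frac3{2r^4}[2a_n\bv a+(a^2-5a_n^2)\bv n].
\end{equation}
The mass moments acquire
$-\frac12\ell(\ell-1)\sum_Am_Aa_{A\zeta}^2(\xi_Arp)^{\ell-2}$. The part of this
proportional to $a_{Al}$ times an in-plane component is antisymmetric. So is
the effect of the normal component of (\ref{eq:fss}), which is the term
$-3a_lv$ in $\Pi$.

The in-plane components of (\ref{eq:fss}) deform the orbit. Solving the
linearized radial and tangential equations gives the changes in radius and
phase,
\begin{equation}
\label{eq:orbit}
\frac{\delta r}r=\frac{v^4}2(a_l^2-a_n^2),\qquad \chi=\frac{v^4}4a_na_\lambda .
\end{equation}
In the uniformly rotating frame, the terms quadratic in the in-plane spins
change $\bv\zeta\cdot\bv r/r$ by
$-v^4[\frac14a_+a_-p+\frac1{32}a_-^2(e^{iu}+3e^{-iu})
+\frac1{32}a_+^2(e^{-iu}+3e^{iu})]$. On $a_\mp^2e^{imu}$ one has
$\hD\to-i(m\mp2)$. Returning to the true triad multiplies each mode by
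$e^{im\chi}$.

Among the current moments, only the quadrupole has spin-squared terms at 2.5PN
order. With the leading displacement $\bv z=-\nu\bv v\times\bv\Delta$, it is
\begin{equation}
J=-\nu\delta\,r_\zeta(\bv r\times\bv v)_\zeta
+\tfrac32\left[\nu r_\zeta\Delta_\zeta
+\tfrac12z_\zeta(a_\zeta+\delta\Delta_\zeta)\right]
-\nu\left[a_{1\zeta}(\bv a_1\times\bv v)_\zeta
-a_{2\zeta}(\bv a_2\times\bv v)_\zeta\right].
\end{equation}
We differentiate twice. The first term requires (\ref{eq:fss}) and
(\ref{eq:orbit}). The term $r_\zeta\Delta_\zeta$ requires the spin-orbit parts
of $R$ and $\varpi$, and the spin-spin precession
$D\bv\Delta=(3a_n\bv n-\bv a)\times(\bv\Delta-\delta\bv a)/2r^3$ that follows
from (\ref{eq:dyn}). In the other terms $\hD^2\to-1$. The quadratic part is
\begin{align}
\frac{{\cal V}^{SS}}{\nu v^7}={}&\delta s\left[3a_na_\zeta
+\tfrac32p(a^2-5a_n^2)-\tfrac14p(a_n^2-a_\lambda^2)\right]
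+\tfrac34T(\delta\bv a+3\bv\Delta)-\tfrac32q(\bv a\times\bv\Delta)_\zeta\nn\\
&+\tfrac14\left[(5a_l-\delta\Delta_l)p+3(7a_n+\delta\Delta_n)s\right]\Delta_\zeta
+\tfrac14(a_\zeta+3\delta\Delta_\zeta)(\bv\lambda\times\bv\Delta)_\zeta
-\tfrac12\Delta_\zeta(\bv\lambda\times\bv a)_\zeta,\label{eq:VSS}
\end{align}
where $T(\bv y)=(2qa_n+pa_\lambda)(\bv n\times\bv y)_\zeta
+pa_n(\bv\lambda\times\bv y)_\zeta$.

Finally, the only $c^{-3}$ correction to the radiative current quadrupole is
the tail $2\int_0^\infty J^{(4)}(t-t')[\ln(t'/2t_0)+7/6]\,dt'$~\cite{LR,PRR}. It
multiplies a harmonic $e^{\mp i\omega t}$ by
\begin{equation}
\label{eq:tail}
1+v^3(\pi\mp i\vartheta),\qquad\vartheta=\tfrac12+2\ln2 .
\end{equation}
Here, as usual, the triad is evaluated at the shifted time
$t-2\ln(\omega/\omega_0)$, with $\omega_0=e^{11/12-\gamma_E}/4t_0$.

\section{Results}
\label{se:result}

Inserting (\ref{eq:JS})--(\ref{eq:dd}) and the antisymmetric spin-squared terms
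into (\ref{eq:modes}) gives, for all $\ell\geq2$ and $|m|\leq\ell$,
\begin{equation}
\label{eq:main}
\boxed{\;H^A_{\ell m}=(-1)^{\ell+1}i^{1-m}N_{\ell m}C_{\ell m}v^\ell
\left[{\cal F}_1-(-1)^m{\cal F}_2\right]+O(v^{\ell+\varepsilon+3}),\qquad
{\cal F}_1=a_{1-}F(m)+(-1)^\ell a_{1+}F(-m).\;}
\end{equation}
Here ${\cal F}_2$ is obtained from ${\cal F}_1$ by $X\leftrightarrow Y$ and
$\bv a_1\leftrightarrow\bv a_2$. The sign in front of it arises because the
exchange reverses $\bv n$ and $\bv\lambda$. For even $\ell+m$,
\begin{align}
F(m)={}&\frac{\ell+m}2R^{\ell-1}X^{\ell-2}(k+\eta)^\ell
+v^2k^\ell\left[\alpha X^\ell+E_\ell-(\ell+m)X^{\ell-1}
-\frac{(\ell+m)(\ell-m+1)}{\ell+1}\nu E_{\ell-1}\right]\nn\\
&-v^2\frac{(4-X)E_\ell}{2(\ell+1)}\left[(\ell+m)(\ell-m+1)\ell k^{\ell-1}
-(\ell-m)(\ell+m+1)\frac{(k+2)^\ell-k^\ell}2\right].\label{eq:even}
\end{align}
For odd $\ell+m$,
\begin{align}
F(m)=\frac{\ell vR^\ell}2\Big\{&(k+\eta)^\ell\left[\nu E_{\ell-2}
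-2X^{\ell-1}\frac{\ell+m+\eta}{\ell+1}\right]
-\Pi\left(B_0\Theta_\ell-\kappa v^2E_{\ell+1}\Theta_{\ell+2}\right)\nn\\
&-v(\ell+m-1)k^\ell X^{\ell-3}a_{1l}+v^2k^\ell(B_1+B_2)\Big\},\label{eq:odd}
\end{align}
where $B_1$ comes from (\ref{eq:IS}) and $B_2$ from the displacement $z$:
\begin{align*}
B_1&=X^{\ell+1}[(\ell+m+2)\beta k^2-1]-\frac{(\ell+m-1)\Gamma}{\ell(\ell-1)}
+\frac{2m(-Y)^{\ell-1}}{\ell-1}-\frac{4kYE_\ell}{\ell(\ell+1)},\\
B_2&=\nu\left[(2+X/2)E_{\ell-2}+(\tfrac32-\kappa k^2)E_\ell-X^{\ell-1}
-(-Y)^{\ell-1}\right].
\end{align*}
Both forms of $F$ are to be expanded through relative order $v^2$. Four
examples are listed in tab.~\ref{tab:F}.

The whole oscillatory waveform through 2.5PN order is
\begin{equation}
\label{eq:total}
H_{\ell m}=H^\parallel_{\ell m}+H^A_{\ell m}+H^\perp_{\ell m}+H^{(5)}_{\ell m}
+O(v^6).
\end{equation}
The term $H^\parallel$ is independent of the in-plane spins. It is therefore
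the aligned-spin mode of \cite{HMK,Henry}, evaluated with $a_{1l}$ and
$a_{2l}$. For $H^A$ we take the explicit part of (\ref{eq:main}).

The term $H^\perp$ is the part of the mass-type modes quadratic in the in-plane
spins. It is present for even $\ell+m$, and only $\ell=2,3$ matter at this
order. From (\ref{eq:orbit}) and the quadrupoles of the bodies,
\begin{align}
H^\perp_{\ell m}={}&\tfrac1{16}(-1)^\ell i^{-m}N_{\ell m}C_{\ell m}v^{\ell+2}
\left[G_-(m)+(-1)^\ell G_+(-m)\right],\label{eq:perp}\\
G_\mp(m)={}&E_{\ell-1}[(2\ell-m)(m-2)^\ell+m^{\ell+1}]a_\mp^2
+2(\ell+m)(\ell+m-2)(m-2)^\ell Q_{\mp\mp}\nn\\
&+2m^\ell[\ell E_{\ell-1}a_+a_-+(\ell^2-m^2)Q_{+-}],\nn
\end{align}
with $Q_{bc}=\nu^{-1}\sum_Am_A\xi_A^{\ell-2}a_{Ab}a_{Ac}$.

The term $H^{(5)}$ exists only for $\ell=2$. It collects the terms of
(\ref{eq:VSS}) and (\ref{eq:tail}) that involve in-plane spins:
\begin{align}
H^{(5)}_{22}={}&\frac{v^5}{12}\Big[6i(\pi-i\vartheta)\Delta_-
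-i(9\delta a_la_n+9a_l\Delta_n+22a_n\Delta_l+2\delta\Delta_l\Delta_n)\nn\\
&\qquad+3\delta a_la_\lambda-9a_l\Delta_\lambda+14a_\lambda\Delta_l
-2\delta\Delta_l\Delta_\lambda\Big],\nn\\
H^{(5)}_{21}={}&\frac{v^5}{12}\Big[i(10\delta a_\lambda^2-16\delta a_n^2
+13a_n\Delta_n+9a_\lambda\Delta_\lambda)+18\delta a_na_\lambda
+35a_n\Delta_\lambda+5a_\lambda\Delta_n\Big],\label{eq:H5}\\
H^{(5)}_{20}={}&-\frac{iv^5}{6\sqrt6}\Big[6\pi\Delta_n+6\vartheta\Delta_\lambda
+27\delta a_la_n+a_l\Delta_n+48a_n\Delta_l-2\delta\Delta_l\Delta_n\Big].\nn
\end{align}
For negative $m$, $H^{(5)}_{2,-2}=-H^{(5)*}_{22}$ and
$H^{(5)}_{2,-1}=H^{(5)*}_{21}$.

No other term enters at order $v^5$. The remainder in (\ref{eq:main}) reaches
$v^5$ only for $\ell=2$ and $\varepsilon=0$, and is then given by
(\ref{eq:H5}). Spin-squared terms start at $v^{\ell+2}$ in the mass-type modes
and at $v^{\ell+3}$ in the current-type modes, and their corrections are
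smaller by $v^2$. Cubic terms start at $v^6$. Radiation reaction is of relative
order $v^5$, so it affects only the non-spinning terms.

The formulae pass four checks against the literature, each for arbitrary mass
ratio.
\begin{enumerate}
\item Equation (\ref{eq:main}) reproduces the linear-in-spin terms of
\cite{Boyle} for $(2,2)$ and $(2,0)$ at NLO, and for $(2,1)$, $(3,0)$ and
$(4,0)$ at leading order.
\item For $\ell=2$, the spin part of the sum of (\ref{eq:IS}) and
(\ref{eq:IN}) is
\[
-r^2\omega sX\left\{\left[\tfrac83X+\tfrac{v^2}{21}(26+58X-50X^2+41X^3)\right]pS_n
+\left[\tfrac43X+\tfrac{v^2}{21}(98+22X-122X^2+62X^3)\right]qS_\lambda\right\}.
\]
This is the mass quadrupole of \cite{BMB} on a circular orbit.
\item With an aligned spin, eqs.~(\ref{eq:A})--(\ref{eq:C}) give the NLO
spin-orbit terms of the $(2,2)$, $(2,1)$, $(3,3)$ and $(3,2)$ modes of
\cite{HMK}.
\item With aligned spins, eq.~(\ref{eq:VSS}) gives the term
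$\frac i6v^5(3\delta a_l^2+2a_l\Delta_l+\delta\Delta_l^2)$ in $H_{21}$, in
agreement with \cite{SSV}.
\end{enumerate}

The new terms are sizeable. For $\ell=m\geq3$ the leading term of
(\ref{eq:even}) is proportional to $X^{\ell-2}$, so it vanishes for the spin of
a very heavy primary. The NLO term survives:
\begin{equation}
F(\ell)\to(-1)^\ell(\ell-1)^{\ell-1}\,\frac{3\ell^2+1}{\ell+1}\,v^2
\qquad(X\to0).
\end{equation}
In this limit it is the dominant term, and it is absent from the leading-order
PN input used for these modes in \cite{Estelles}.

As an illustration take $\omega=0.055$, close to where PhenSpin leaves the PN
description. The NLO term then lowers $F(3)$ in the $(3,3)$ mode by 30\% for
equal masses, and by 63\% for the primary of a $4:1$ binary. The tail raises
the leading $(2,2)$ asymmetry by $\pi v^3\simeq17\%$.

\section{Conclusions}
\label{se:concl}

We have obtained the equatorial asymmetry of every multipole of a precessing
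black-hole binary to relative 1PN order, and the oscillatory waveform to 2.5PN
order. The latter is half an order beyond \cite{BFH,Boyle}. The higher modes go
further: the $(4,4)$ asymmetry, for example, is now known to 3PN order. The
expressions have no fitted parameters and depend only on the masses, the
frequency, the spins and the orbital triad. They can therefore replace the
inspiral amplitude of \cite{PhenSpin}, or extend the PN input of
\cite{XPNR,Estelles}. A model based on orbit-averaged equations must also
restore the oscillating parts of $\bv l$, of the spins and of the phase, which
follow from (\ref{eq:dyn}) and (\ref{eq:orbit}).

The improvement is one of PN order, in the usual sense of a formal asymptotic
expansion. We have not recalibrated the merger or computed overlaps with
simulations, so we do not claim a lower mismatch than existing complete models.
The size of the corrections suggests that they should be resummed near the
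merger before such a comparison is made.

\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|l|}
\hline
$(\ell,m)$&Prefactor&$F(m)$ (first line) and $F(-m)$ (second line)\\
\hline
$(2,2)$&$\frac i4v^2$&$2+\frac{v^2}{42}(98-280X+79X^2)$\\
&&$\frac{v^2}{42}(70-252X+89X^2)$\\
\hline
$(2,1)$&$-\frac14v^2$&$-v(4-X)+3a_lv^2+\frac{v^3}{42}(428+72X-40X^2-13X^3)$\\
&&$-v(4+\frac53X)+3a_lv^2+\frac{v^3}{126}(2676-1260X+1444X^2-127X^3)$\\
\hline
$(3,3)$&$-\frac1{72}\sqrt{\frac{30}7}\,v^3$&
$24X+v^2(-28+57X-107X^2+\frac{41}3X^3)$\\
&&$v^2(20-81X+123X^2-\frac{109}3X^3)$\\
\hline
$(4,4)$&$-\frac{i\sqrt{35}}{2016}v^4$&
$324X^2+\frac{27}5v^2(49-236X+274X^2-336X^3+\frac{63}{11}X^4)$\\
&&$\frac{v^2}5(1227-5996X+11714X^2-11436X^3+\frac{32247}{11}X^4)$\\
\hline
\end{tabular}
\caption{Ingredients of eq.~(\ref{eq:main}) for four modes, with $X=m_2$. The
prefactor multiplies ${\cal F}_1-(-1)^m{\cal F}_2$. The $(2,2)$ entries were
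known~\cite{Boyle}. The highest power of $v$ in each of the other entries is
new.}
\label{tab:F}
\end{table}

\end{document}
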